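\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\spo{\mathsf{Poi}}
\def\poi{\mathrm{poi}}
\def\var{\mathsf{Var}}
\def\dist{\mathrm{dist}}
\def\gain{\mathrm{gain}}
\def\cost{\mathrm{cost}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\REST{R_{\mathsf{EST}}}
\def\RACH{R_{\mathsf{ACH}}}
\def\RPLU{R_{\mathsf{PLU}}}

\begin{document}
\title{Estimating and Achieving the Bayes Error:\\ All Sample Sizes and Exact Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In binary classification on a finite alphabet with one known class distribution $Q$, we compare estimating the Bayes error, achieving it, and estimating it by the plug-in rule. We determine the three worst case risks up to universal constants for every $Q$ and every sample size $n$. Optimal estimation multiplies the sample size at the $i$-th most likely symbol by $\ln i$. We also find the exact leading term of each risk whenever it is of larger order than $n^{-1/2}$. For the uniform distribution on $S\to\infty$ symbols and any $n\gg S/\ln S$, the minimax estimation error is asymptotic to $\frac{\beta}{4}\sqrt{S/(n\ln S)}$, where $\beta$ is the Bernstein constant.
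\end{abstract}

\section{Introduction}

Consider two equally likely classes. The distribution $Q$ of one is known, and from the other we have $n$ samples. Three colleagues receive these samples. The first must estimate the Bayes error, by any method. The second must deliver a classifier, and pays its excess error. The third reports the Bayes error of the empirical distribution. How do their worst case losses compare?

Jiao, Han, Fischer-Hwang, and Weissman~\cite{JHFW} posed this question. They showed that the first colleague does as well with $n$ samples as the others do with $n\ln n$, provided that both the alphabet size and a measure of the spread of $Q$ are polynomially related to $n$. We answer the question with no hypothesis. The factor $\ln n$ turns out to be a special case of a factor that depends on the rank of each symbol. The same method gives exact constants.

\subsection{Background}

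Let $S\ge2$ and $n\ge1$. Class $1$ has the known law $Q=(q_1,\dots,q_S)$, labeled so that $q_1\ge\dots\ge q_S\ge0$. Class $0$ has an arbitrary unknown law $P$ on the same alphabet. The Bayes error is
\[
U(P)=\frac{1-V(P)}2,\qquad V(P)=\sum_i(q_i-p_i)_+=\frac12\|P-Q\|_1 .
\]
A classifier is a vector $d\in[0,1]^S$, where $d_i$ is the probability of assigning symbol $i$ to class $1$. Its error exceeds $U(P)$ by $\frac12\sum_i r(q_i,p_i,d_i)$, where
\[
r(q,p,d)=(p-q)_+\,d+(q-p)_+\,(1-d).
\]
The function $r$ is homogeneous in $(q,p)$ and $1$-Lipschitz in each of $q$ and $p$.

\begin{definition}[The three risks~\cite{JHFW}]
Given $n$ i.i.d.\ samples from $P$, with empirical distribution $P_n$, let
\begin{gather*}
\REST=\inf_{\hat U}\sup_P\bE|\hat U-U(P)|,\qquad
\RACH=\inf_{\hat d}\sup_P\frac12\,\bE\sum_i r(q_i,p_i,\hat d_i),\\
\RPLU=\sup_P\bE|U(P_n)-U(P)|.
\end{gather*}
The procedures $\hat U,\hat d$ may depend on $Q$ and may be randomized.
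\end{definition}

\emph{Notation:} the symbols $\lesssim,\gtrsim,\asymp$ hide universal constants. Along a sequence, $a\sim b$ means $a/b\to1$ and $a\gg b$ means $a/b\to\infty$. We write $\wedge,\vee$ for minimum and maximum, $\Phi$ for the standard normal distribution function, $\poi_j(\lambda)=e^{-\lambda}\lambda^j/j!$, and $\ell_i=\ln(i+1)$. Terms with $q_i=0$ are zero in the risk formulas. We let $\cB_\sigma$ be the space of real functions on $\bR$ of at most polynomial growth that extend to entire functions of exponential type at most $\sigma$.

\subsection{Main results}

\subsubsection{Rates for every $Q$ and every $n$}

Put
\[
E_n=\sum_{i=1}^S q_i\wedge\sqrt{\frac{q_i}{n\ln(i+1)}},\qquad
A_n=\sum_{i=1}^S q_i\wedge\sqrt{\frac{q_i}{n}},\qquad
A_n'=\sum_{i=2}^S q_i\wedge\sqrt{\frac{q_i}{n}} .
\]
Since $q_i\le1/i$, we have $q_i\ell_i\le1$. Hence $E_n$ and $A_n$ both lie in $[n^{-1/2},1]$.

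\begin{theorem}\label{thm.rates}
For all $S\ge2$, all $n\ge1$ and all $Q$,
\[
\REST\asymp E_n,\qquad \RACH\asymp A_n',\qquad \RPLU\asymp A_n .
\]
\end{theorem}

\begin{remark}
For uniform $Q$ we get $\REST\asymp1\wedge\sqrt{S/(n\ln S)}$ for every $n$. So the enlargement factor $\ln S$ persists however large $n$ is. For $q_i\propto i^{-3}$ all three risks are of order $n^{-1/2}$. In general $\REST\lesssim\RPLU\asymp\RACH+n^{-1/2}$, and the last term is needed. Indeed, for $Q=(1,0,\dots,0)$ we have $\RACH=0$ and $\REST\asymp n^{-1/2}$, so achieving the limit can be easier than estimating it.
\end{remark}

\subsubsection{Exact constants}

Let $f(x)=(1-x^2)_+$. For $u>0$ and $0\le\gamma\le1$ define
\begin{align*}
\psi_\gamma(u)&=\inf_{F\in\cB_{2\sqrt u}}\ \sup_{x\in\bR}\big\{|f(x)-F(x)|-\gamma x^2\big\},\\
\rho_\gamma(u)&=\inf_{\delta:\{0,1,\dots\}\to[0,1]}\ \sup_{y\ge0}\Big\{\sum_{j\ge0}\poi_j(uy)\,r(1,y,\delta(j))-\gamma y\Big\},\\
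\varphi(u)&=\poi_{\lfloor u\rfloor}(u).
\end{align*}
Here $x^2$ and $y$ stand for the ratio $p_i/q_i$, and $\gamma$ is a Lagrange multiplier for the constraint $\sum_ip_i=1$. As $u\to0$, the functions $\psi_0,\rho_0,\varphi$ tend to $\frac12,1,1$. As $u\to\infty$,
\begin{equation}\label{eq.asymp}
\psi_0(u)\sim\frac{\beta}{2\sqrt u},\qquad \rho_0(u)\sim\frac{\kappa}{\sqrt u},\qquad \varphi(u)\sim\frac1{\sqrt{2\pi u}} .
\end{equation}
The number $\beta=0.28016\ldots$ is the Bernstein constant~\cite{VC}, and $\kappa=\max_{s>0}s\Phi(-s)\approx0.170$ is the familiar minimax regret of guessing the sign of a normal mean. See Lemma~\ref{lem.profile} for $\psi_0,\rho_0$; for $\varphi$ use Stirling's formula.

\begin{theorem}\label{thm.exact}
Consider any sequence of problems $(S,Q,n)$.
\begin{enumerate}
\item If $\sqrt n\,E_n\to\infty$, then
\[
\REST\sim\frac12\inf_{0\le\gamma\le1}\Big\{\gamma+\sum_i q_i\,\psi_\gamma\big(nq_i\ln(i+1)\big)\Big\}.
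\]
If also $E_n\to0$, the infimum may be replaced by the value at $\gamma=0$.
\item If $\sqrt n\,A_n\to\infty$, then
\[
\RACH\sim\frac12\inf_{0\le\gamma\le1}\Big\{\gamma+\sum_i q_i\,\rho_\gamma(nq_i)\Big\}.
\]
If also $A_n\to0$, the infimum may be replaced by the value at $\gamma=0$.
\item For every $(S,Q,n)$, $\ \big|\RPLU-\frac12\sum_iq_i\varphi(nq_i)\big|\le n^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.uniform}
Let $Q$ be uniform and $S\to\infty$. Then
\[
\REST\sim\frac\beta4\sqrt{\frac{S}{n\ln S}}\quad\Big(n\gg\frac S{\ln S}\Big),\qquad
\RACH\sim\frac\kappa2\sqrt{\frac Sn},\quad \RPLU\sim\sqrt{\frac{S}{8\pi n}}\quad(n\gg S).
\]
Let $0<u<\infty$. If $n\ln S/S\to u$, then $\REST\to\frac12\inf_\gamma\{\gamma+\psi_\gamma(u)\}$. If $n/S\to u$, then $\RACH\to\frac12\inf_\gamma\{\gamma+\rho_\gamma(u)\}$.
\end{corollary}

Thus, to match the best estimator with $n\gg S/\ln S$ samples, the best classifier needs asymptotically $(2\kappa/\beta)^2\,n\ln S\approx1.47\,n\ln S$ samples. The plug-in rule needs $\frac{2}{\pi\beta^2}\,n\ln S\approx8.11\,n\ln S$.

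\begin{remark}
By Theorem~\ref{thm.rates}, the conditions in Theorem~\ref{thm.exact} say exactly that the risk is of larger order than $n^{-1/2}$. When a risk is $O(n^{-1/2})$ we determine only its order. We do not have closed forms for $\psi_\gamma$ and $\rho_\gamma$. Our estimators are analyzed through bias and variance, so the statements on $\REST$ also hold for the root mean squared error.
\end{remark}

The idea is to approximate by bandlimited functions of $\sqrt\lambda$, where $\lambda$ is the Poisson mean of a count. A bounded function with frequencies below $2\sqrt t$ has an unbiased estimator with variance of order at most $te^{t}$ (Lemma~\ref{lem.unbiased}). Conversely, a perturbation of a prior at frequencies above $2\sqrt t$ costs about $e^{-t}$ in $\chi^2$-divergence (Lemma~\ref{lem.cancel}). Both facts hold uniformly in $\lambda$, with matching exponents. If symbol $i$ is given the parameter $t_i$, the upper bound needs $\sum_i i^{-2}e^{t_i}$ to converge and the lower bound needs $\sum_ie^{-t_i}$ to converge. The two requirements meet at $t_i=\ln i$.

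Section~\ref{sec.existing} compares our results with earlier ones. Appendix~\ref{app.lemmas} states the auxiliary lemmas, Appendix~\ref{app.main} deduces the theorems from them, and Appendix~\ref{app.proofs} proves the lemmas.

\section{Existing results on estimating and achieving the Bayes error}\label{sec.existing}

\subsection{Rates}

The closest result is~\cite[Theorem 2]{JHFW}, whose parts on estimation come from Jiao, Han, and Weissman~\cite{JHW}. Under the hypothesis
\begin{equation}\label{eq.old}
\ln S\lesssim\ln n\lesssim\ln\Big(\sum_i\sqrt{q_i}\wedge q_i\sqrt{n\ln n}\Big),
\end{equation}
it gives $\RACH\asymp\RPLU\asymp A_n$ and $\REST\asymp\tilde E_n:=\sum_iq_i\wedge\sqrt{q_i/(n\ln n)}$. Whether the upper restriction on $n$ is tight is left open in~\cite[Remark 1]{JHW}. The bounds on $\RPLU$ and the upper bound $\RACH\lesssim A_n$ in these papers do not need~\eqref{eq.old}, and we reuse the classifier of~\cite{JHFW}.

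Theorem~\ref{thm.rates} contains this result. Under~\eqref{eq.old}, $\ell_i\lesssim\ln n$ for all $i$, and $\tilde E_n\ge n^c/\sqrt{n\ln n}$ for some $c>0$. The symbols $i\le n^c$ contribute $O(n^{(c-1)/2})$ to $E_n$, and the others have $\ell_i\asymp\ln n$. So $E_n\asymp\tilde E_n$ and $A_n'\asymp A_n$, with constants depending on those in~\eqref{eq.old}. The example of uniform $Q$ with $\ln n\gg\ln S$ shows that $\tilde E_n$ is not the rate in general.

The order $S/\ln S$ for estimating the distance to uniformity is due to Valiant and Valiant~\cite{VV}. Hao and Orlitsky~\cite{HO} give estimators that compete with the plug-in rule on an enlarged sample, up to additive terms. For the related problem of tolerant testing, Canonne, Jain, Kamath, and Li~\cite{CJKL} find the dependence on $Q$ up to logarithmic factors; see~\cite{KMWB} for Gaussian models.

\subsection{Constants and methods}

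The pairing of approximation, for upper bounds, with dual pairs of priors, for lower bounds, goes back to Lepski, Nemirovski, and Spokoiny~\cite{LNS}, who used trigonometric approximation in the estimator. It was developed for discrete distributions in~\cite{VV,JVHW,WY}. Polyanskiy and Wu~\cite{PW} explain it through convex duality and use complex analysis for Poisson mixtures. Bessel functions, which are bandlimited in $\sqrt\lambda$, are used for property estimation by Hao and Li~\cite{HL}.

Cai and Low~\cite{CL} found the Bernstein constant in the exact risk of estimating the $\ell_1$ norm of a \emph{bounded} Gaussian mean. For an unbounded mean they determined the order. The plug-in constant in Corollary~\ref{cor.uniform} is the usual one for the $\ell_1$ error of the empirical distribution~\cite{HJW}. We know of no earlier determination of the constant in $\REST$ on large alphabets, even for uniform $Q$.

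\appendices

\section{Auxiliary Lemmas}\label{app.lemmas}

Let $\cH_\sigma$ be the space of real Schwartz functions whose Fourier transform has compact support disjoint from $[-\sigma,\sigma]$. Such functions are orthogonal to all polynomials. Let $\dist_\sigma(H)=\inf_{F\in\cB_\sigma}\|H-F\|_\infty$. Fix an even Schwartz function $J\in\cB_1$ with $0\le J\le1=J(0)$. For example, square the Fourier transform of a smooth even density supported in $[-\frac12,\frac12]$.

The first lemma collects classical facts.

\begin{lemma}\label{lem.classical}
\begin{enumerate}
\item[(a)] (Paley--Wiener--Schwartz~\cite{Hor}.) A real measurable $F$ of polynomial growth agrees a.e.\ with a member of $\cB_\sigma$ if and only if $\int Fh=0$ for all $h\in\cH_\sigma$.
\item[(b)] (Bernstein~\cite{Boas}.) If $F\in\cB_\sigma$ is bounded on $\bR$, then $|F(z)|\le\|F\|_\infty e^{\sigma|\mathrm{Im}\,z|}$ and $\|F'\|_\infty\le\sigma\|F\|_\infty$.
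\item[(c)] (Jackson.) If $H'$ is $L$-Lipschitz, then $\dist_\sigma(H)\lesssim L/\sigma^2$. (Convolve $H$ with $\sigma J(\sigma x)/\int J$.)
\item[(d)] (Bernstein; see~\cite{Lub}.) $\dist_\sigma(|x|)=\beta/\sigma$.
\end{enumerate}
\end{lemma}

The next three lemmas concern a single Poisson count.

\begin{lemma}\label{lem.unbiased}
Let $B\in\cB_\sigma$ be even and bounded. There is a real sequence $c(j)$ with $\sum_jc(j)\poi_j(\lambda)=B(\sqrt\lambda)$ for all $\lambda\ge0$ and
\[
\sup_j|c(j)|\le2(1+\sigma)e^{\sigma^2/8}\|B\|_\infty .
\]
\end{lemma}

\begin{lemma}\label{lem.cancel}
For each $k\in\cH_2$ there is a constant $C_k$ such that, for all $a\ge0$, $s>0$ and $j\ge0$,
\[
\left|\int\poi_j\big((\sqrt a+\xi/\sqrt s)^2\big)k(\xi)\,d\xi\right|
\le C_ke^{-s/2}\int\poi_j\big((\sqrt a+\xi/\sqrt s)^2+s/4\big)\frac{d\xi}{(1+|\xi|)^6}.
\]
\end{lemma}

\begin{lemma}\label{lem.plugin}
For $a>0$ let $G_a(z)=\sum_j(a-j)_+\poi_j(z^2)$. Then, for real $z$,
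\[
0\le G_a(z)-(a-z^2)_+\le G_a(\sqrt a)=a\varphi(a)\le a\wedge\sqrt a,\qquad |G_a''(z)|\le14\,(a\wedge\sqrt a).
\]
\end{lemma}

From now on we treat the two minimax problems together. The triple $(R,g_\gamma,u_i)$ stands for
\[
(\REST,\ \psi_\gamma,\ nq_i\ell_i)\quad\text{in estimation},\qquad(\RACH,\ \rho_\gamma,\ nq_i)\quad\text{in classification}.
\]
The lower bounds assign priors to the ratios $p_i/q_i$, built from the following objects.

\begin{definition}[Designs]
A \emph{design of level $v>0$} has a gain and an associated random variable $Y\ge0$. Its cost is $\bE Y$.
\begin{enumerate}
\item In estimation, it is a function $h\in\cH_{2\sqrt v}$ with $\|h\|_1\le1$. Its gain is $\int fh$, and $Y=x^2$, where $x$ has law $|h(x)|dx+(1-\|h\|_1)\delta_0$. Its \emph{shape} is the function $k(\xi)=v^{-1/2}h(1+\xi/\sqrt v)$, which lies in $\cH_2$.
\item In classification, it is a finitely supported law for $Y$. Its gain is $\inf_\delta\bE\,r(1,Y,\delta(X))$, where $X$ is $\spo(vY)$ given $Y$.
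\end{enumerate}
A family of designs is \emph{regular} if, for some $C$, all its members satisfy $v\ge1/C$ and $\bE(Y-1)^2\le C/v$, and, in estimation, only finitely many shapes occur. In particular, every finite family is regular.
\end{definition}

\begin{lemma}\label{lem.dual}
For $\gamma\ge0$ and continuous $H$ of polynomial growth,
\[
\inf_{F\in\cB_\sigma}\sup_x\{|H-F|-\gamma x^2\}=\sup\Big\{\int Hh-\gamma\int x^2|h|:\ h\in\cH_\sigma,\ \|h\|_1\le1\Big\}.
\]
In both problems, $g_\gamma(v)=\sup\{\gain-\gamma\,\cost\}$, the supremum being over designs of level $v$.
\end{lemma}

\begin{lemma}\label{lem.profile}
\begin{enumerate}
\item[(a)] We have $0\le g_\gamma\le g_0\le1$ and $g_0>0$. For $0<\theta<1$,
\[
g_\gamma(u)\le g_\gamma(\theta u)\le g_\gamma(u)+2(\theta^{-1}-1).
\]
\item[(b)] As $u\downarrow0$, $\psi_\gamma(u)\uparrow(\frac12-\gamma)_+$ and $\rho_\gamma(u)\uparrow1-\gamma$, uniformly in $\gamma$. With $\gamma'=\gamma\wedge\frac12$, the function $F_\gamma(x)=\frac12+\gamma'-\gamma'x^2$ satisfies $|f-F_\gamma|\le(\frac12-\gamma)_++\gamma x^2$.
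\item[(c)] The functions $\psi_0$ and $\rho_0$ satisfy~\eqref{eq.asymp}.
\item[(d)] We have $g_0(u)\asymp1\wedge u^{-1/2}$, and $\sup_ug_0(\theta u)/g_0(u)\to1$ as $\theta\uparrow1$.
\item[(e)] For all $\eta,\bar u>0$ there is a finite grid in $(0,\bar u]$, containing $\bar u$, such that $g_\gamma(u)\le g_\gamma(u^+)+\eta$ for all $\gamma$ and all $u\le\bar u$. Here $u^+$ is the least grid point that is at least $u$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem.local}
For every $\epsilon>0$ there are a regular family and a constant $C_\epsilon$ such that, for each $u>0$, the family contains a design of some level $v\ge u$ with
\[
\gain\ge(1-\epsilon)g_0(u),\qquad \cost+v^{-1/2}\le1+C_\epsilon g_0(u).
\]
\end{lemma}

\begin{lemma}\label{lem.reduce}
Fix a regular family and $0<\epsilon\le\frac12$. There is a constant $C$, depending only on these, such that the following holds for all $(S,Q,n)$. Assign to each symbol $i$ of a set $I\subset\{i:q_i>0\}$ a member of the family with level $v_i\ge(1+\epsilon)^2u_i$. Put
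\[
G=\sum_{i\in I}q_i\,\gain_i,\qquad M=\sum_{i\in I}q_i\big(\cost_i+\epsilon v_i^{-1/2}\big).
\]
Then $2R\ge(1-\epsilon)\,G/(M\vee1)-C/\sqrt n$.
\end{lemma}

\section{Proofs of main theorems}\label{app.main}

Write
\[
W=\sum_iq_ig_0(u_i),\qquad W^*=\inf_{0\le\gamma\le1}\Big\{\gamma+\sum_iq_ig_\gamma(u_i)\Big\}.
\]
By Lemma~\ref{lem.profile}(d), $W\asymp E_n$ in estimation and $W\asymp A_n$ in classification. We use Le Cam's inequality in the form
\begin{equation}\label{eq.lecam}
\bE_+|\hat V-z_+|+\bE_-|\hat V-z_-|\ge|z_+-z_-|\,\big(1-\mathsf{TV}(\bP_+,\bP_-)\big).
\end{equation}
It follows by integrating the triangle inequality against $\bP_+\wedge\bP_-$.

\subsection{General upper and lower bounds}

We claim that for $\frac12\le\theta<1$ and $0<\epsilon\le\frac12$ there is $C_{\theta,\epsilon}$ such that, for all $(S,Q,n)$ and all $\gamma\in[0,1]$,
\begin{align}
2\RACH&\le\gamma+\sum_iq_i\rho_\gamma(\theta u_i)+C_{\theta,\epsilon}/n,\label{eq.U1}\\
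2\REST&\le\sum_iq_i\psi_0(\theta^2u_i)+\epsilon E_n+C_{\theta,\epsilon}/\sqrt n,\label{eq.U2}\\
2\REST&\le\gamma+\sum_iq_i\psi_\gamma(\theta^3u_i)+3\epsilon+C_{\theta,\epsilon}/\sqrt n.\label{eq.U3}
\end{align}

Let $N=\theta n$. Draw $T\sim\spo(N)$ and use the first $T$ samples, acting arbitrarily if $T>n$. Estimates of $V$ are clipped to $[0,1]$, so all losses are bounded. Chebyshev's inequality gives $\bP(T>n)\le(1-\theta)^{-2}/n$. We may therefore work with independent counts $X_i\sim\spo(\lambda_i)$, where $\lambda_i=Np_i$. Put $a_i=Nq_i$, so that $NV(P)=\sum_i(a_i-\lambda_i)_+$. Symbols with $q_i=0$ are ignored in estimation and assigned to class $0$ in classification, at no loss.

\emph{Proof of~\eqref{eq.U1}.} Apply to $X_i$ a rule $\delta$ that comes within $1/n$ of the infimum defining $\rho_\gamma(a_i)$. Taking $y=p_i/q_i$ gives
\[
\bE\,r(q_i,p_i,\delta(X_i))\le q_i\big(\rho_\gamma(a_i)+1/n\big)+\gamma p_i .
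\]
Now sum over $i$.

\emph{Proof of~\eqref{eq.U2}.} Let $t_i=\theta\ell_i$ and $\sigma_i=2\sqrt{t_i}$, so that $a_it_i=\theta^2u_i$. Let $w_i$ be the $i$-th term of $E_n$. The $w_i$ are nonincreasing, so $w_i\le E_n/i$.

Take $K\ge7$ and consider $i>K$. Then $t_i\ge1$ and $a_i\wedge\sqrt{a_i}\le\sqrt{t_i}\,nw_i$. Put $b_i(z)=(a_i-z^2)_+-G_{a_i}(z)$. Rescaling shows that $\dist_{\sigma_i}((a_i-z^2)_+)=a_i\psi_0(a_it_i)$. By Lemmas~\ref{lem.classical}(c) and~\ref{lem.plugin}, there is $B_i\in\cB_{\sigma_i}$ with
\[
\|B_i-b_i\|_\infty\le a_i\psi_0(\theta^2u_i)+Cnw_i/\sqrt{t_i},\qquad \|B_i\|_\infty\le C\sqrt{t_i}\,nw_i,
\]
where $C$ denotes universal constants. Since $b_i$ is even, we may take $B_i$ even. Lemma~\ref{lem.unbiased} gives an unbiased estimator $c_i(X_i)$ of $B_i(\sqrt{\lambda_i})$ with $|c_i|\le Ct_ie^{t_i/2}nw_i$. Define
\[
\hat V=\frac1N\Big(\sum_i(a_i-X_i)_++\sum_{i>K}c_i(X_i)\Big).
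\]
The absolute value of its bias is at most
\[
\sum_iq_i\psi_0(\theta^2u_i)+CE_n/\sqrt{t_{K+1}}+K/\sqrt N .
\]
Since $\var((a_i-X_i)_+)\le\lambda_i$, its standard deviation is at most
\[
N^{-1/2}+CE_n\Big(\sum_{i>K}\ell_i^2(i+1)^\theta i^{-2}\Big)^{1/2}.
\]
The series converges because $\theta<1$. Taking $K$ large in terms of $\theta,\epsilon$ proves~\eqref{eq.U2}.

\emph{Proof of~\eqref{eq.U3}.} By Lemma~\ref{lem.profile}(b), choose $u_0>0$ such that $\psi_\gamma(u)\ge(\frac12-\gamma)_+-\epsilon$ for all $u\le u_0$ and all $\gamma$. Choose $\eta>0$ so small that $J(\eta x)\ge1-\epsilon$ on $[-1,1]$, and $2\sqrt{\theta^3u}+\eta\le2\sqrt{\theta^2u}$ whenever $\theta^3u\ge u_0$. With $x_i=\sqrt{\lambda_i/a_i}$, we estimate each term $a_if(x_i)$ of $NV(P)$ in one of three ways.
\begin{enumerate}
\item If $i\le K$, use $(a_i-X_i)_+$. The bias is at most $\sqrt N$ and the variance is at most $\lambda_i$.
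\item If $i>K$ and $\theta^3u_i\le u_0$, use $a_i(\frac12+\gamma')-\gamma'X_i$. The mean is $a_iF_\gamma(x_i)$ and the variance is at most $\lambda_i$.
\item Otherwise, take an even $F\in\cB_{2\sqrt{\theta^3u_i}}$ with $|f-F|\le\psi_\gamma(\theta^3u_i)+\epsilon+\gamma x^2$. Let $\tilde F(x)=F(x)J(\eta x)$. Then $|f-\tilde F|\le|f-F|+\epsilon$, and $\|\tilde F\|_\infty\le\sup_x(2+x^2)J(\eta x)$. The function $a_i\tilde F(z/\sqrt{a_i})$ lies in $\cB_{\sigma_i}$. So Lemma~\ref{lem.unbiased} gives an unbiased estimator of $a_i\tilde F(x_i)$ with variance at most $C_\eta a_i^2\ell_i(i+1)^\theta$.
\end{enumerate}
In the last two cases the absolute bias is at most $a_i(\psi_\gamma(\theta^3u_i)+2\epsilon)+\gamma\lambda_i$. Since $a_i\le N/i$, the variances in the third case sum to at most $\epsilon^2N^2$ if $K$ is large in terms of $\theta,\epsilon$. Summing and dividing by $N$ proves~\eqref{eq.U3}.

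\emph{A lower bound.} Give each symbol with $q_i>0$ the design of Lemma~\ref{lem.local} for $u=(1+\epsilon)^2u_i$. Then $M\le1+C_\epsilon W$, and Lemma~\ref{lem.reduce} yields, in both problems,
\begin{equation}\label{eq.L}
2R\ge\frac{(1-\epsilon)^2\sum_iq_ig_0\big((1+\epsilon)^2u_i\big)}{1+C_\epsilon W}-\frac{C_\epsilon'}{\sqrt n}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm.rates}}

\emph{1) Estimation.} Taking $\theta=\epsilon=\frac12$ in~\eqref{eq.U2} gives $\REST\lesssim E_n$, because $E_n\ge n^{-1/2}$. Taking $\epsilon=\frac12$ in~\eqref{eq.L} and using $W\le1$ gives $E_n\lesssim\REST+n^{-1/2}$. It remains to show that $\REST\gtrsim n^{-1/2}$.

For $0\le\tau\le\frac12$, let $P_\tau$ put mass $\tau q_i/(1-q_S)$ on each $i<S$ and mass $1-\tau$ on $S$. Since $q_S\le\frac12$, we have $V(P_\tau)=1-q_S-\tau$. For $\tau=\frac12-\frac1{4\sqrt n}$ we have $\chi^2(P_\tau\|P_{1/2})=\frac1{4n}$. The two laws of the sample therefore have Kullback--Leibler divergence at most $\frac14$. Pinsker's inequality and~\eqref{eq.lecam} give the claim.

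\emph{2) The plug-in rule.} Let $X_i\sim\mathsf B(n,p_i)$ be the counts and let $a=nq_i$. The bias $\bE(a-X_i)_+-(a-np_i)_+$ equals $\bE(a-X_i)_+$ for $p_i\ge q_i$, and equals $\bE(X_i-a)_+$ for $p_i\le q_i$. So it is nonnegative and is largest at $p_i=q_i$. Hence the largest bias of $V(P_n)$ is $b=\bE_QV(P_n)$.

Changing one sample changes $V(P_n)$ by at most $1/n$, so its variance is at most $1/(4n)$. Thus $b\le2\RPLU\le b+\frac12n^{-1/2}$.

Adding one sample changes $\sum_i(nq_i-X_i)_+$ by at most $1$. Replacing the sample size by a $\spo(n)$ variable therefore changes the mean of this sum by at most $\sqrt n$. By Lemma~\ref{lem.plugin}, $|b-\sum_iq_i\varphi(nq_i)|\le n^{-1/2}$. This proves part 3 of Theorem~\ref{thm.exact}. Since $\varphi(u)\asymp1\wedge u^{-1/2}$, $A_n\ge n^{-1/2}$ and $\RPLU\ge\REST\gtrsim n^{-1/2}$, we obtain $\RPLU\asymp A_n$.

\emph{3) Classification, upper bound.} The function $\omega(q)=q\wedge\sqrt{q/n}$ is increasing and subadditive. Given $X\sim\mathsf B(n,p)$, the rule of~\cite{JHFW} takes $d=1$ if $q\ge1/n$ and $X\le nq$, and takes $d=0$ otherwise.

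If $q<1/n$, then $r(q,p,d)\le q=\omega(q)$. If $q\ge1/n$ and $t=|p-q|>0$, Chebyshev's inequality gives
\[
\bE\,r(q,p,d)\le t\wedge\frac{q+t}{nt}\le\sqrt{\frac qn}+\frac1n\le2\omega(q).
\]
Use this rule for $i\ge2$. For $i=1$, note that $r(q_1,p_1,d_1)=r(1-q_1,1-p_1,1-d_1)$, and choose $1-d_1$ by applying the rule to $n-X_1$ with $q=1-q_1$. Then $2\RACH\le2\omega(1-q_1)+2A_n'\le4A_n'$.

\emph{4) Classification, lower bound.} We use Assouad's method. For $j\le S/2$ let $\Delta_j=\omega(q_{2j})/4$. Draw independent uniform signs $\tau_j$ and set
\[
p_{2j-1}=q_{2j-1}+\tau_j\Delta_j,\qquad p_{2j}=q_{2j}-\tau_j\Delta_j ,
\]
with $p_S=q_S$ if $S$ is odd. This is a probability vector. If $\Delta_j>0$, flipping $\tau_j$ gives $\chi^2$-divergence at most $2(2\Delta_j)^2/(\frac34q_{2j})\le\frac2{3n}$. By Pinsker's inequality, the two laws of the sample are within $3^{-1/2}$ in total variation. Hence every classifier has $\bE\,r(q_{2j},p_{2j},\hat d_{2j})\ge\frac12(1-3^{-1/2})\Delta_j$. Finally, $\sum_j\omega(q_{2j})\ge A_n'/2$ by monotonicity. \hfill$\square$

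\subsection{Proof of Theorem~\ref{thm.exact}}

Part 3 was proved above. For parts 1 and 2 we assume $\sqrt n\,W\to\infty$, which forces $n\to\infty$, and we show that $2R\sim W^*$. By passing to subsequences it suffices to treat two cases.

\emph{1) The case $W\to0$.} Use~\eqref{eq.U2}, or~\eqref{eq.U1} with $\gamma=0$, together with~\eqref{eq.L}. Take the limit along the sequence, and then let $\theta\uparrow1$ and $\epsilon\downarrow0$. By Lemma~\ref{lem.profile}(d), this gives $2R\sim W$.

Next, $W^*\le W$, so only $\gamma\le W$ matters in the definition of $W^*$. For such $\gamma$, Lemmas~\ref{lem.dual} and~\ref{lem.local} give
\[
\gamma+\sum_iq_ig_\gamma(u_i)\ge\gamma+(1-\epsilon)W-\gamma(1+C_\epsilon W)\ge(1-\epsilon-C_\epsilon W)W .
\]
Hence $W^*\sim W$.

\emph{2) The case that $W$ is bounded away from $0$.} By Theorem~\ref{thm.rates}, $R$ is bounded away from $0$ as well. So it suffices to prove $2R=W^*+o(1)$. The inequality $2R\le W^*+o(1)$ follows from~\eqref{eq.U1} or~\eqref{eq.U3} and Lemma~\ref{lem.profile}(a).

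For the converse fix $0<\eta\le\frac12$. Choose $\bar u$ with $g_0(\bar u/4)\le\eta$, and let $\mathcal V$ be the grid of Lemma~\ref{lem.profile}(e). Choose $0<\epsilon\le\eta$ with $\epsilon v^{-1/2}\le\eta$ for all $v\in\mathcal V$. Place a symbol with $q_i>0$ in group $v$ if $v$ is the least grid point that is at least $(1+\epsilon)^2u_i$. A symbol in group $v$ has $g_\gamma(u_i)\le g_\gamma(v)+6\eta$. A symbol in no group has $g_\gamma(u_i)\le\eta$.

Any subsequence has a further subsequence on which the $Q$-mass of each group $v$ converges to a limit $m_v$. Along it,
\[
W^*\le\inf_\gamma\Big\{\gamma+\sum_vm_vg_\gamma(v)\Big\}+6\eta+o(1).
\]
For $m\ge0$, let $\Gamma(m)$ be the supremum of $\sum_vm_v\gain_v$ over choices of one design at each level $v\in\mathcal V$ with $\sum_vm_v\cost_v\le m$. The designs of a given level form a convex set, on which the gain is concave and the cost is convex. This set contains a design with zero gain and zero cost. So $\Gamma$ is concave and nondecreasing, with values in $[0,1]$. It therefore has a supergradient $\gamma\in[0,1]$ at $m=1$.

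Every choice of designs then satisfies $\sum_vm_v(\gain_v-\gamma\,\cost_v)\le\Gamma(1)-\gamma$. By Lemma~\ref{lem.dual}, $\gamma+\sum_vm_vg_\gamma(v)\le\Gamma(1)$. Hence $W^*\le\Gamma(1)+6\eta+o(1)$.

Fix designs with $\sum_vm_v\cost_v\le1$ and $\sum_vm_v\gain_v\ge\Gamma(1)-\eta$. They form a finite, hence regular, family. Assign each to the symbols of its group. In Lemma~\ref{lem.reduce} we then have $G\ge\Gamma(1)-\eta-o(1)$ and $M\le1+\eta+o(1)$. Thus $2R\ge W^*-O(\eta)-o(1)$, with a universal constant in $O(\eta)$. Since $\eta$ and the initial subsequence were arbitrary, the proof is complete. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor.uniform}}

In the stated regimes, the relevant one of $\sqrt nE_n$ and $\sqrt nA_n$ tends to infinity. We have $\ell_i\sim\ln S$ uniformly for $i\ge S/\ln S$. The other symbols have total mass $o(1)$ and contribute $O(\sqrt{S/n}/\ln S)$ to $\sum_iq_i\psi_0(u_i)$. Now apply Theorem~\ref{thm.exact}, with~\eqref{eq.asymp} for the first three claims and Lemma~\ref{lem.profile}(a) for the last two. \hfill$\square$

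\section{Proofs of auxiliary lemmas}\label{app.proofs}

\subsection{Proof of Lemma~\ref{lem.unbiased}}

Since $B$ is even, $e^\lambda B(\sqrt\lambda)$ is entire in $\lambda$. Write it as $\sum_jc(j)\lambda^j/j!$. Then $c(0)=B(0)$. For $j\ge1$, use Cauchy's formula on the circle $\lambda=je^{\mathrm i\vartheta}$, $|\vartheta|\le\pi$. On this circle $b:=|\mathrm{Im}\sqrt\lambda|=\sqrt j\sin(|\vartheta|/2)$ and $\mathrm{Re}\,\lambda=j-2b^2$. By Lemma~\ref{lem.classical}(b),
\[
|c(j)|\le\frac{j!\,e^j}{j^j}\,\|B\|_\infty\,e^{\sigma^2/8}\,\frac1\pi\int_0^\pi e^{-2(b-\sigma/4)^2}d\vartheta .
\]
Since $b\ge\sqrt j\,\vartheta/\pi$,
\[
\frac1\pi\int_0^\pi e^{-2(b-\sigma/4)^2}d\vartheta\le\frac1{\sqrt j}\int_0^\infty e^{-2(t-\sigma/4)_+^2}dt=\frac{\sigma/4+\sqrt{\pi/8}}{\sqrt j}.
\]
The bound $j!\,e^j/j^j\le e\sqrt j$ finishes the proof.

\subsection{Proof of Lemma~\ref{lem.cancel}}

On $\bR$ we have $k=2\,\mathrm{Re}\,k_+$, where $k_+(\zeta)=\frac1{2\pi}\int_0^\infty\hat k(\omega)e^{\mathrm i\omega\zeta}d\omega$. The integrand is smooth and supported in a compact subset of $(2,\infty)$. Six integrations by parts give
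\[
|k_+(\xi+\mathrm ib)|\le C_ke^{-2b}(1+|\xi|)^{-6},\qquad b\ge0 .
\]
The powers of $b$ that arise are absorbed because the support has positive distance from $2$. For complex $z$,
\[
|\poi_j(z^2)|=e^{2(\mathrm{Im}\,z)^2}\poi_j(|z|^2).
\]
In particular, $\poi_j(z^2)$ is bounded on horizontal strips. So we may move the integral of $\poi_j((\sqrt a+\zeta/\sqrt s)^2)k_+(\zeta)$ from $\bR$ to the line $\zeta=\xi+\mathrm is/2$. On that line the first factor has modulus $e^{s/2}\poi_j((\sqrt a+\xi/\sqrt s)^2+s/4)$. The second has modulus at most $C_ke^{-s}(1+|\xi|)^{-6}$. This proves the lemma.

\subsection{Proof of Lemma~\ref{lem.plugin}}

Let $X\sim\spo(\lambda)$ and $L(\lambda)=\bE(a-X)_+$. The difference $L(\lambda)-(a-\lambda)_+$ equals $\bE(X-a)_+$ for $\lambda\le a$, and equals $\bE(a-X)_+$ for $\lambda\ge a$. So it is nonnegative and is largest at $\lambda=a$. There the identity $j\poi_j(a)=a\poi_{j-1}(a)$ makes the sum telescope to $a\varphi(a)$. Also $L(a)\le a\wedge\sqrt a$.

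The derivatives $L'$ and $L''$ are the expectations of the first and second forward differences of $j\mapsto(a-j)_+$. Both differences are bounded by $1\wedge a$ in absolute value. The second vanishes unless $a-2<j<a$. Moreover, $\lambda\poi_j(\lambda)=(j+1)\poi_{j+1}(\lambda)\le\sqrt{j+1}$. With $\lambda=z^2$ we get
\[
|G_a''(z)|=|2L'(\lambda)+4\lambda L''(\lambda)|\le(1\wedge a)\big(2+8\sqrt{a+1}\big)\le14\,(a\wedge\sqrt a).
\]

\subsection{Proof of Lemma~\ref{lem.dual}}

Suppose $|H-F|\le c+\gamma x^2$ with $F\in\cB_\sigma$. Then $c\ge0$, and $\int Hh=\int(H-F)h\le c+\gamma\int x^2|h|$ for every admissible $h$.

Conversely, let $c$ exceed the right side, so that $c>0$. By homogeneity, $|\int Hh|\le\int(c+\gamma x^2)|h|$ on $\cH_\sigma$. The Hahn--Banach theorem in $L^1((c+\gamma x^2)dx)$ gives a function $D$ with $|D|\le c+\gamma x^2$ and $\int(H-D)h=0$ for all $h\in\cH_\sigma$. By Lemma~\ref{lem.classical}(a), $H-D$ agrees a.e.\ with some $F\in\cB_\sigma$. This proves the identity. The case $H=f$ is the claim for $\psi_\gamma$.

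In classification, the quantity $\bE[r(1,Y,\delta(X))-\gamma Y]$ is affine in $\delta$ and in the law of $Y$. It is continuous in $\delta$ on the compact convex set $[0,1]^{\{0,1,\dots\}}$. The minimax theorem~\cite{Fan} therefore allows us to exchange the infimum over $\delta$ and the supremum over finitely supported laws.

\subsection{Proof of Lemma~\ref{lem.profile}}

\emph{(a)} Taking $x=0$ or $y=0$ shows that $g_\gamma\ge0$. Taking $F=0$ or $\delta=0$ shows that $g_0\le1$. Since $f$ is not analytic, Lemmas~\ref{lem.classical}(a) and~\ref{lem.dual} give $\psi_0>0$. The uniform law on $\{0,2\}$ has positive gain, so $\rho_0>0$. Monotonicity in $u$ follows from the nesting of the spaces $\cB_\sigma$, and from Poisson thinning.

Replacing $F(x)$ by $F(\sqrt\theta x)$, and using $|f(x)-f(\sqrt\theta x)|\le1-\theta$, gives $\psi_\gamma(\theta u)\le\psi_\gamma(u)+1-\theta$. Using a rule for level $u$ at level $\theta u$, and the inequality $r(1,y,d)\le\theta^{-1}(r(1,\theta y,d)+1-\theta)$, gives $\rho_\gamma(\theta u)\le\theta^{-1}(\rho_\gamma(u)+1-\theta)$.

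\emph{(b)} The bound on $F_\gamma$ is checked directly for $x^2\le1$ and for $x^2\ge1$. Polynomials lie in every $\cB_\sigma$, so $\psi_\gamma\le(\frac12-\gamma)_+$.

Conversely, let $\sigma\le\frac12$, and let $F\in\cB_\sigma$ be even with $|f-F|\le c+\gamma x^2$ and $c\le1$. The function $D(x)=(F(x)-F(0))/x^2$ lies in $\cB_\sigma$, and $|D(x)|\le\gamma+3/x^2\le4$ for $|x|\ge1$. Lemma~\ref{lem.classical}(b) gives $\|D\|_\infty\le4+\sigma\|D\|_\infty$, and hence $\|D'\|_\infty\le8\sigma$. Comparing $D(1)$ with $D(\sigma^{-1/3})$ gives
\[
1-2c-\gamma\le F(0)-F(1)\le|D(1)|\le\gamma+11\sigma^{2/3}.
\]
Thus $c\ge\frac12-\gamma-6\sigma^{2/3}$, which proves the claim for $\psi_\gamma$.

The constant rule $\delta=\gamma$ shows that $\rho_\gamma\le1-\gamma$. For $u<1$, let $Y=u^{-1/2}$ with probability $\sqrt u$, and $Y=0$ otherwise. The cost is $1$. The event $X=0$ alone contributes $(1-\sqrt u)e^{-\sqrt u}$ to the gain. So $\rho_\gamma(u)\ge1-\gamma-2\sqrt u$.

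\emph{(c) The function $\psi_0$.} By Lemmas~\ref{lem.classical}(d) and~\ref{lem.dual}, there is $k\in\cH_2$ with $\|k\|_1=1$ and $\int|\xi|k$ as close to $\beta/2$ as we wish. Consider the design of level $u$ with shape $k$. The function $\sqrt u f(1+\xi/\sqrt u)$ is bounded by $2|\xi|$ and converges to $|\xi|-\xi$. Since $\int\xi k=0$,
\begin{equation}\label{eq.shape}
\sqrt u\,\gain=\int\sqrt uf(1+\xi/\sqrt u)\,k(\xi)\,d\xi\longrightarrow\int|\xi|k(\xi)\,d\xi .
\end{equation}
Hence $\liminf\sqrt u\,\psi_0(u)\ge\beta/2$.

For the upper bound, choose $F\in\cB_1$ with $\||\xi|-F\|_\infty\le\beta+\epsilon$. Put $D(\xi)=(|\xi|-F(\xi))J(\epsilon\xi)$, which vanishes at infinity. Then
\[
|\xi|-D(\xi)=F(\xi)J(\epsilon\xi)+|\xi|\big(1-J(\epsilon\xi)\big).
\]
The first term lies in $\cB_{1+\epsilon}$, and the second has an $O(\epsilon)$-Lipschitz derivative. Also, $f(x)-|x-1|-|x+1|$ has a $2$-Lipschitz derivative. Therefore
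\[
f(x)-\sigma^{-1}\big[D(\sigma(x-1))+D(\sigma(x+1))\big]
\]
is the sum of a member of $\cB_{(1+\epsilon)\sigma}$ and a function with an $O(1+\epsilon\sigma)$-Lipschitz derivative. As $\sigma\to\infty$, the bracket has supremum norm at most $\beta+\epsilon+o(1)$. Lemma~\ref{lem.classical}(c) gives $\limsup\sigma\,\dist_{(1+\epsilon)\sigma}(f)\le\beta+O(\epsilon)$. Let $\epsilon\to0$, and recall that $\psi_0(u)=\dist_{2\sqrt u}(f)$.

\emph{The function $\rho_0$.} Take $\delta(j)=1$ for $j\le u$, and $\delta(j)=0$ otherwise. At $y=1+s/\sqrt u$, the regret is $|s|/\sqrt u$ times the probability of the wrong decision. By the central limit theorem, this probability tends to $\Phi(-|s|)$ uniformly for bounded $s\ne0$. By Chebyshev's inequality, $|s|$ times this probability is always at most $1/|s|+1/\sqrt u$. So $\limsup\sqrt u\,\rho_0(u)\le\kappa$.

Conversely, let $s_*$ maximize $s\Phi(-s)$, and let $Y=1\pm s_*/\sqrt u$ with equal probabilities. The Bayes rule is the likelihood ratio test, whose threshold is $u+O(1)$. The central limit theorem gives
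\begin{equation}\label{eq.twopoint}
\sqrt u\,\gain\longrightarrow s_*\Phi(-s_*)=\kappa .
\end{equation}

\emph{(d)} The first claim follows from monotonicity, positivity and (c). For the second, use (c) when $u$ is large. On a bounded range of $u$, where $g_0$ is bounded below, use (a).

\emph{(e)} Take a geometric grid. By (a) its ratio can be chosen close enough to $1$, and by (b) its first point can be chosen small enough.

\subsection{Proof of Lemma~\ref{lem.local}}

For $u>\bar u$, with $\bar u\ge1$ large, use the designs of level $u$ in~\eqref{eq.shape}, with one fixed shape, or those in~\eqref{eq.twopoint}. By Lemma~\ref{lem.profile}(c) they have gain at least $(1-\epsilon)g_0(u)$. They also satisfy $\bE(Y-1)^2\le C/u$.

For $u\le\bar u$, take the grid of Lemma~\ref{lem.profile}(e) with $\eta=\epsilon g_0(\bar u)/2$. At each grid point $v$, choose by Lemma~\ref{lem.dual} a design with gain at least $g_0(v)-\eta$. The design at $u^+$ has gain at least $g_0(u)-2\eta\ge(1-\epsilon)g_0(u)$.

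Only finitely many designs were added, so the family is regular. Regularity gives $\cost\le1+\sqrt{C/v}$ and $v\ge u\vee C^{-1}$. The cost bound now follows from Lemma~\ref{lem.profile}(d).

\subsection{Proof of Lemma~\ref{lem.reduce}}

Constants $C$ below depend only on the family and on $\epsilon$. So does the integer $K\ge1$, which is chosen in Step 4.

\emph{Step 1: selecting symbols.} Every $i\in I$ satisfies $q_i\gain_i\le q_ig_0(u_i)\lesssim n^{-1/2}$. Discard the symbols with negative gain and those with $i\le K$. Order the rest by decreasing ratio $\gain_i/(\cost_i+\epsilon v_i^{-1/2})$. Keep the longest initial segment whose contribution to $M$ is at most $1$. This segment, together with the next symbol if there is one, carries at least a fraction $1/(M\vee1)$ of the remaining gain. So, at the price of $C/\sqrt n$, we may assume that all gains are nonnegative, that $I\subset\{K+1,\dots,S\}$, and that $M\le1$.

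\emph{Step 2: passing to Poisson counts.} Put $N=(1+\epsilon)n$ and $a_i=Nq_i$. Suppose that the $\lambda_i\ge0$, $i\in I$, are independent random variables with
\begin{equation}\label{eq.moments}
\bE\lambda_i\le a_i\big(\cost_i+\epsilon v_i^{-1/2}\big),\qquad\var(\lambda_i)\le Ca_i .
\end{equation}
Set $\lambda_1=N-\sum_{i\in I}\bE\lambda_i$, which is nonnegative, and set all other $\lambda_i$ to zero. Then $\Lambda=\sum_i\lambda_i$ has mean $N$ and variance at most $CN$. Let $P=\lambda/\Lambda$, or $P=Q$ if $\Lambda=0$. We have
\[
\bE\|P-\lambda/N\|_1=\bE|1-\Lambda/N|\le C/\sqrt n .
\]
Given $\lambda$, draw independent counts $X_i\sim\spo(\lambda_i)$. Their total $T$ has mean $N$ and variance at most $CN$, so $\bP(T<n)\le C/n$. Given $\lambda$ and $T$, the observations in random order are i.i.d.\ from $P$. When $T\ge n$, we can therefore run a nearly minimax procedure on the first $n$ of them. The losses are bounded, and they are $1$-Lipschitz in $P$ for the $\ell_1$ norm. We obtain randomized functions $\hat d$ and $\hat V$ of the counts such that
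\begin{align}
\frac1N\,\bE\sum_ir(a_i,\lambda_i,\hat d_i)&\le2\RACH+\frac C{\sqrt n},\label{eq.simA}\\
\bE|\hat V-Z|&\le2\REST+\frac C{\sqrt n},\qquad Z:=\frac1N\sum_i(a_i-\lambda_i)_+ .\label{eq.simE}
\end{align}
These functions do not depend on the prior.

\emph{Step 3: classification.} Take $\lambda_i=a_iY_i$ for $i\in I$. Since $a_i\le v_i$, regularity gives~\eqref{eq.moments}. The other counts are independent of $(Y_i,X_i)$, and $X_i$ can be obtained by thinning a $\spo(v_iY_i)$ count. Hence $\bE\,r(a_i,\lambda_i,\hat d_i)\ge a_i\gain_i$. Now~\eqref{eq.simA} proves the lemma in this case.

\emph{Step 4: estimation.} Fix $i\in I$ and drop the index. Let $h$ be the design and $k$ its shape. Put $s=v/a$, so that $s\ge(1+\epsilon)\ell_i$. We take $K$ large enough that $s\ge1$.

Let $\nu_\pm$ be the law of $ax^2$ when $x$ has law $2(\pm h)_+dx+(1-\|h\|_1)\delta_0$. These are probability measures because $\int h=0$. Their average is the law of $aY$. Since $\int x^2h=0$, both have mean $a\cdot\cost$. Let $\nu_0$ be the law of $(\sqrt a+\xi/\sqrt s)^2+s/4$, where $\xi$ has density proportional to $(1+|\xi|)^{-6}$. Using regularity and the identity $s^2=s^4a^2/v^2$, we find
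\[
\int(\lambda-a)^2d\nu_\pm\le\frac{Ca^2}v,\qquad\int(\lambda-a)^2d\nu_0\le\frac{Cs^4a^2}v .
\]
Define the two priors
\[
\mu_\pm=(1-s^{-4})\,\nu_\pm+s^{-4}\nu_0 .
\]
Their variances are at most $Ca^2/v\le Ca$. They have a common mean, which is at most $a(\cost+Cs^{-2}v^{-1/2})$. So~\eqref{eq.moments} holds when $K$ is large. Moreover,
\begin{equation}\label{eq.gap}
\int(a-\lambda)_+\,d(\mu_+-\mu_-)=2(1-s^{-4})\,a\cdot\gain .
\end{equation}

Let $m_+,m_-,m_0$ be the Poisson mixtures with mixing laws $\mu_+,\mu_-,\nu_0$. The substitution $x=1+\xi/\sqrt v$ turns $ax^2$ into $(\sqrt a+\xi/\sqrt s)^2$ and $h(x)dx$ into $k(\xi)d\xi$. Only finitely many shapes occur, so Lemma~\ref{lem.cancel} gives $|m_+(j)-m_-(j)|\le Ce^{-s/2}m_0(j)$ for all $j$. Also $m_-(j)\ge s^{-4}m_0(j)$. Therefore
\[
\chi^2(m_+\|m_-)\le Cs^4e^{-s}.
\]

Now restore the index and use the product priors $\bigotimes_{i\in I}\mu_{i,\pm}$. They give the same value of $\lambda_1$. Since $s_i\ge(1+\epsilon)\ln(i+1)$, the sum $\sum_{i\in I}s_i^4e^{-s_i}$ tends to zero as $K\to\infty$, uniformly in $(S,Q,n)$. The quantity $1+\chi^2$ is multiplicative over independent coordinates, and $\mathsf{TV}\le\sqrt{\chi^2}$. So we can fix $K$ such that the two laws of the counts are within $\epsilon/2$ in total variation, and such that $s_i^{-4}\le\epsilon/2$ for all $i\in I$.

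Let $z_\pm$ be the means of $Z$ under the two priors. By~\eqref{eq.gap}, $z_+-z_-\ge2(1-\epsilon/2)G$. Under either prior, $\var(Z)\le N^{-2}\sum_i\var(\lambda_i)\le C/n$. So~\eqref{eq.simE} gives $\bE_\pm|\hat V-z_\pm|\le2\REST+C/\sqrt n$. Finally,~\eqref{eq.lecam} yields
\[
2\REST+C/\sqrt n\ge(1-\epsilon/2)^2G\ge(1-\epsilon)G ,
\]
which completes the proof.

\end{document}
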